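\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CH}{\operatorname{CH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Curves that cannot avoid a finite set]{Complete Varieties Whose Curves Cannot Avoid a Finite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a normal compact Moishezon space of dimension $n$, smooth outside one point, all of whose curves pass through that point. For surfaces such examples are classical. In higher dimension the proof rests on Nori's connectivity theorem.

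We also settle the corresponding question for schemes. The least number of points that can meet every curve of a complete variety of dimension $n$ is exactly $n$. In particular, there are normal complete varieties of every dimension that contain no projective surface.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ground field is $\CC$, and cohomology has rational coefficients. A \emph{variety} is an integral separated scheme of finite type. We identify proper algebraic spaces with compact Moishezon spaces \cite[Theorem~7.3]{Art70}. A \emph{curve} in such a space is an integral closed subspace of dimension one.

Let $Y$ be an integral proper algebraic space of dimension $n\geq2$. We call a finite set of points $\Sigma\subset Y$ \emph{blocking} if every curve of $Y$ meets it, that is, if $Y\setminus\Sigma$ contains no complete curve. A projective variety has no blocking set, since a general linear section of dimension one misses any given finite set.

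\subsection{Motivations}
The usual way to find a complete curve in an open variety is to compactify it with a boundary of codimension at least two and to cut by hyperplanes. This is how the Satake compactification gives complete curves in $\mathcal M_g$, see \cite[Ch.~2]{HM98}. The argument needs a projective compactification, whereas negativity of a boundary divisor only yields a contraction in the category of algebraic spaces.

For surfaces, projectivity cannot be dropped, because a curve is a divisor and a divisor that misses the boundary restricts trivially to it. In dimension $n\geq 3$ a curve has codimension $n-1$, it need not be cut out by divisors missing the boundary, and the Picard group no longer controls it. We ask whether this extra room suffices when the boundary is as small as possible:

\begin{quote}
\emph{Does a normal proper algebraic space, or at least a normal complete variety, of dimension $n\geq3$ always contain a curve avoiding a given finite set?}
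\end{quote}

The answer would be positive if every such space contained a projective surface.

\subsection{Results and structure of the paper}
We answer the question negatively in every dimension, and determine the least size of a blocking set in both categories.

\begin{thm}(=Theorem \ref{onepoint})\label{intro:one}
For every $n\geq2$ there are a normal integral proper algebraic space $Y$ of dimension $n$ and a point $y\in Y$, with $Y\setminus\{y\}$ smooth and quasi-projective, such that every curve of $Y$ passes through $y$.
\end{thm}

In particular any two curves of $Y$ meet. A scheme cannot have all its curves through one point, but it can have a blocking set.

\begin{thm}(=Theorem \ref{npoints})\label{intro:n}
Let $n\geq2$. A blocking set in a complete variety of dimension $n$ has at least $n$ points. There is a normal complete variety $Y$ of dimension $n$ with a blocking set $\{y_1,\ldots,y_n\}$ whose complement is smooth and quasi-projective.
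\end{thm}

\begin{cor}(=Corollary \ref{consequences})
The spaces of Theorems \ref{intro:one} and \ref{intro:n} admit no finite morphism from a projective surface. In the first, no closed subspace of dimension at least two is a scheme. In the second, the largest dimension of a closed subvariety avoiding $k$ given points among $y_1,\ldots,y_n$ is exactly $n-k$.
\end{cor}

Both spaces are obtained by contracting divisors on a very general complete intersection $X$ in a smooth projective variety $W$. These divisors are cut out by divisors $E_i\subset W$. We show that a curve of $X$ missing them forces the existence of a non-zero class in $H^{2n-2}(W)$ that restricts to zero on every $E_i$. The task is then to design $(W,E_i)$ with no such class, while keeping each $X\cap E_i$ contractible. For Theorem \ref{intro:n}, the absence of such a class comes down to the fact that a non-zero binary form of degree $n-1$ cannot have $n$ distinct roots.

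Section \ref{sec:contr} collects facts on contractions and proves the lower bound in Theorem \ref{intro:n}. Section \ref{sec:obstruction} establishes the obstruction, and Section \ref{sec:construction} contains the two constructions. Section \ref{sec:examples} explains why the classical construction does not extend directly, and shows that the obstruction is not numerical.

Our method needs $X$ to vary in a large family. It therefore does not decide the open existence problems for complete subvarieties of particular moduli spaces, such as $\mathcal M_g$ or the projectivized strata of Abelian differentials. It shows that analytic contractibility of the boundary, even to a point, is not by itself enough to solve such problems.

\subsection{Prior work}
Non-projective normal complete varieties go back to Nagata \cite{Nag58}. Negative curves that are contractible only analytically were found by Grauert \cite{Gra62} and by Hironaka, see \cite[Example~V.5.7.3]{Har77}. Schr\"oer \cite{Sch99} constructed normal complete surfaces with trivial Picard group. On such a surface every curve meets the singular locus, so the phenomenon is known for $n=2$.

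In higher dimension there are complete toric varieties with trivial Picard group \cite{Eik92}. They have no blocking set, because their invariant surfaces are projective. By Kleiman \cite{Kle66} and Benoist \cite{Ben13}, a non-projective normal complete variety has a finite subset lying in no affine open set, which is a much weaker property than being blocking. We know of no earlier example of a blocking set in dimension at least three, and of no printed formulation of the question above.

The one deep input of our proof is Nori's connectivity theorem \cite{Nor93}. Applying it to a cycle spread out over the parameter space is Nori's own method. The idea of detecting zero-cycles through their variation in families goes back to Mumford \cite{Mum69}. What we add is the simultaneous use of the theorem for a variety and its boundary divisors, and the constructions of Section \ref{sec:construction}.

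\section{Contractions and Blocking Sets}\label{sec:contr}

In this section we recall how to contract a divisor, and how to recognize that the result is a scheme.

\subsection{Contracting negative divisors}

\begin{df}(Negative divisor)
A smooth connected divisor $D$ on a smooth projective variety $X$ of dimension at least two is \emph{negative} if $\cO_X(-D)|_D$ is ample.
\end{df}

\begin{thm}[Grauert \cite{Gra62}, Artin \cite{Art70}]\label{contraction}
Let $D_1,\ldots,D_m$ be disjoint negative divisors on $X$. There are a normal proper algebraic space $Y$ and a morphism $\sigma:X\to Y$, with $\sigma_*\cO_X=\cO_Y$, which maps the $D_i$ to distinct points $y_i$ and maps $X\setminus\bigcup D_i$ isomorphically onto $Y\setminus\{y_1,\ldots,y_m\}$.
\end{thm}

Thus $\{y_1,\ldots,y_m\}$ is blocking if and only if every curve of $X$ meets $\bigcup D_i$.

\begin{lm}\label{scheme}
In Theorem \ref{contraction}, suppose that each $D_i$ has a Zariski open neighborhood $X_i$, disjoint from the other $D_j$, carrying finitely many regular functions whose common zero set is $D_i$. Then $Y$ is a scheme.
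\end{lm}

\begin{proof}
The complement of the $y_i$ is a scheme. The set $Y_i=\sigma(X_i)$ is open, since $\sigma$ is proper and $X_i$ is a union of fibers. The given functions descend to a morphism $f:Y_i\to\mathbb A^N$ with $f^{-1}(0)=\{y_i\}$. Hence $f$ is quasi-finite on an open neighborhood of $y_i$. An algebraic space that is separated and quasi-finite over a scheme is a scheme \cite[II.6.16]{Knu71}.
\end{proof}

\subsection{Avoiding points on a scheme}
The next lemma iterates a standard property of affine open sets.

\begin{lm}\label{avoid}
Let $Z$ be a closed subvariety of dimension $d$ of a complete variety $Y$, and let $\Sigma\subset Y$ consist of $k\leq d$ points. Then $Z$ contains a closed subvariety of dimension $d-k$ disjoint from $\Sigma$.
\end{lm}

\begin{proof}
By induction it suffices to treat $\Sigma=\{y\}$ and $d\geq1$. Choose a non-empty affine open set $U\subset Z$, containing $y$ if $y\in Z$. We claim that $Z\setminus U$ has a component of dimension $d-1$.

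Let $\widetilde Z$ be the normalization of $Z$, and $\widetilde U$ the preimage of $U$. If the claim fails, then $\widetilde Z\setminus\widetilde U$ contains no divisor. Every regular function on $\widetilde U$ then extends to $\widetilde Z$, and so is constant. This is impossible, as $\widetilde U$ is affine of positive dimension.
\end{proof}

\section{Curves on Very General Complete Intersections}\label{sec:obstruction}

In this section we prove the obstruction used in both constructions.

\subsection{The connectivity theorem}

\begin{notat}
Let $V$ be a smooth projective variety of dimension $d+c$, with $d,c\geq1$, and let $L$ be a very ample line bundle on it. We write $B_a(V)\subset H^0(V,L^a)^{\oplus c}$ for the open set of tuples that cut out a smooth scheme of dimension $d$. For a morphism $T\to B_a(V)$, we write $\mathcal V_T\subset V\times T$ for the induced family of complete intersections. A property holds for a \emph{very general} tuple if it holds outside a countable union of proper closed subsets.
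\end{notat}

\begin{thm}[Nori {\cite[Theorem~4]{Nor93}}; see also {\cite[Ch.~8]{Voi03}}]\label{nori}
There is an integer $a_0$, depending only on $V$, $L$ and $c$, with the following property. For every $a\geq a_0$ and every smooth morphism $T\to B_a(V)$ from a quasi-projective variety, the restriction
\[
H^j(V\times T)\longrightarrow H^j(\mathcal V_T)
\]
is bijective for $j<2d$ and injective for $j=2d$.
\end{thm}

\subsection{Approach to the obstruction}
Let $X\subset W$ be a complete intersection of dimension $n$, and let $D=X\cap E$ for a divisor $E\subset W$. If a curve of $X$ misses $D$, its class restricts to zero in $H^{2n-2}(D)=\QQ$. This is a single numerical condition, and it is easily met (see Section \ref{sec:numerical}).

If $X$ is very general, however, the curve moves with $X$, and its class vanishes on the total space of the family of divisors $D$. The degree $2n-2$ is exactly twice the dimension of $D$, the last degree in which Theorem \ref{nori} gives injectivity. So the single condition is replaced by a condition in the whole of $H^{2n-2}(E)$.

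\subsection{The obstruction}

\begin{thm}\label{obstruction}
Let $W$ be a smooth projective variety of dimension $n+c$, with $n\geq2$ and $c\geq1$. Let $L$ be very ample, and let $E_1,\ldots,E_m$ be smooth connected divisors on $W$. Suppose that
\begin{equation}\label{restriction}
H^{2n-2}(W)\longrightarrow\bigoplus_{i=1}^m H^{2n-2}(E_i)
\end{equation}
is injective. Let $a$ be sufficiently large, and let $X$ be cut out by a very general tuple in $H^0(W,L^a)^{\oplus c}$. Then every curve of $X$ meets $E_1\cup\dots\cup E_m$.
\end{thm}

\begin{proof}
Take $a$ so large that Theorem \ref{nori} applies to $W$ with $d=n$ and to every $E_i$ with $d=n-1$, and that all the maps $H^0(W,L^a)\to H^0(E_i,L^a)$ are surjective. Let $B\subset B_a(W)$ be the dense open set of tuples that restrict into $B_a(E_i)$ for every $i$. The maps $B\to B_a(E_i)$ are smooth, being restrictions of surjective linear maps. Put $E=\bigcup E_i$, and let $\cX\to B$ be the universal complete intersection in $W$.

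{\bf Step 1.} We spread out a curve. In the relative Hilbert scheme of $\cX/B$, the one-dimensional subschemes disjoint from $E$ form an open subscheme. It has countably many irreducible components, each quasi-projective. Remove from $B$ the closures of the images of the components that do not dominate $B$.

Suppose that the fiber over a remaining point contains a curve disjoint from $E$. Then some component dominates $B$. By generic smoothness, its reduction has a dense open subset $T$ that is smooth over $B$. Let $\cX_T\subset W\times T$ be the induced family, which is a smooth variety. The universal subscheme is flat over $T$ with one-dimensional fibers. It therefore has an irreducible component $\cZ\subset\cX_T$ of dimension $\dim T+1$ that dominates $T$. By construction $\cZ$ is disjoint from each
\[
\cD_i:=\cX_T\cap(E_i\times T).
\]

Let $z\in H^{2n-2}(\cX_T)$ be the class of $\cZ$. It vanishes on the complement of $\cZ$, so
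\begin{equation}\label{vanishing}
z|_{\cD_i}=0\qquad\text{for all } i.
\end{equation}
Fix a general $t\in T$. The restriction of $z$ to the fiber $X_t$ is the class of a non-zero effective one-cycle. Since $X_t$ is projective,
\begin{equation}\label{nonzero}
z|_{X_t}\neq0.
\end{equation}

{\bf Step 2.} We lift the class. Since $2n-2<2n$, Theorem \ref{nori} for $W$ gives a class $w\in H^{2n-2}(W\times T)$ with $w|_{\cX_T}=z$.

{\bf Step 3.} We restrict to the divisors. The composition $T\to B\to B_a(E_i)$ is smooth, and the family it induces is $\cD_i$, of relative dimension $n-1$. By Theorem \ref{nori} for $E_i$, the map
\[
H^{2n-2}(E_i\times T)\longrightarrow H^{2n-2}(\cD_i)
\]
is injective. Hence (\ref{vanishing}) gives $w|_{E_i\times T}=0$.

In particular $w_t:=w|_{W\times\{t\}}$ lies in the kernel of (\ref{restriction}), so $w_t=0$. Then $z|_{X_t}=w_t|_{X_t}=0$, contradicting (\ref{nonzero}).
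\end{proof}

\section{Construction of Blocking Sets}\label{sec:construction}

\subsection{One point}
We start from the blow-up of a projective space along a linear subspace. It satisfies the hypothesis of Theorem \ref{obstruction}, but its exceptional divisor is not negative. The following lemma corrects this.

\begin{lm}\label{ample}
Let $n\geq2$. For $m$ sufficiently large, $\cO(-1,1)$ is ample on the intersection of $3n-1$ general divisors of bidegree $(m,1)$ in $\PP^n\times\PP^{4n-1}$.
\end{lm}

\begin{proof}
Write $x$ and $u$ for coordinates on the two factors. The intersection $F_1$ of $3n-1$ general divisors of bidegree $(1,1)$ is given by $A(u)x=0$, where $A(u)$ is a general $(3n-1)\times(n+1)$ matrix of linear forms.

Matrices of this size and of rank at most $n-1$ have codimension $2n\cdot2=4n$. Hence $A(u)$ has rank at least $n$ for all $u\in\PP^{4n-1}$. The projection $F_1\to\PP^{4n-1}$ is therefore finite, so $\cO(0,1)$ is ample on $F_1$. It follows that $\cO(-1,m)$ is ample on $F_1$ for all large $m$.

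Let $\phi:\PP^n\to\PP^n$ raise each coordinate to the power $m$, and let $F_m=(\phi\times\mathrm{id})^{-1}(F_1)$. This scheme is cut out by $3n-1$ forms of bidegree $(m,1)$, and it is finite over $F_1$. The pull-back $\cO(-m,m)$ of $\cO(-1,m)$ is ample on it, hence so is $\cO(-1,1)$. Ampleness on the fibers of a proper morphism is an open condition \cite[Theorem~1.2.17]{Laz04}, and the lemma follows.
\end{proof}

\begin{thm}\label{onepoint}
For every $n\geq2$ there are a normal integral proper algebraic space $Y$ of dimension $n$ and a point $y\in Y$, with $Y\setminus\{y\}$ smooth and quasi-projective, such that every curve of $Y$ passes through $y$.
\end{thm}

\begin{proof}
{\bf Step 1.} Let $\Lambda\cong\PP^n$ be a linear subspace of $\PP^{5n}$, and let
\[
W_0\subset\PP^{5n}\times\PP^{4n-1}
\]
be the blow-up along $\Lambda$, embedded as the closure of the graph of the projection from $\Lambda$. Its exceptional divisor is $E_0=\Lambda\times\PP^{4n-1}$, and $\cO_{W_0}(-E_0)=\cO(-1,1)$.

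Let $h$ and $\xi$ be the hyperplane classes of the two factors. The second projection makes $W_0$ a projective bundle with relative hyperplane class $h$. So $H^{2n-2}(W_0)$ is spanned by the monomials $h^j\xi^{n-1-j}$ with $0\leq j\leq n-1$. These remain linearly independent on $\PP^n\times\PP^{4n-1}$. Thus $H^{2n-2}(W_0)\to H^{2n-2}(E_0)$ is injective.

{\bf Step 2.} Take $m$ as in Lemma \ref{ample}. Let $W\subset W_0$ be cut out by $3n-1$ general forms of bidegree $(m,1)$, and put $E=W\cap E_0$. By Bertini's theorem $W$ and $E$ are smooth and connected, of dimensions $2n+1$ and $2n$. The forms restrict to general forms on $E_0$, so $\cO_W(-E)|_E$ is ample by the lemma.

By the Lefschetz hyperplane theorem, the maps
\[
H^{2n-2}(W_0)\to H^{2n-2}(W),\qquad H^{2n-2}(E_0)\to H^{2n-2}(E)
\]
are bijective. Hence $H^{2n-2}(W)\to H^{2n-2}(E)$ is injective.

{\bf Step 3.} Let $X\subset W$ be a very general complete intersection of dimension $n$ as in Theorem \ref{obstruction}. Then $D=X\cap E$ is a negative divisor, and every curve of $X$ meets it. Contracting $D$ by Theorem \ref{contraction} gives $Y$ and $y$.
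\end{proof}

\subsection{Complete varieties}
If $Y$ is to be a scheme, Lemma \ref{avoid} shows that each contracted divisor must be avoided by some effective divisor. We arrange that the classes of these effective divisors point in $n$ different directions in a plane.

\begin{thm}\label{npoints}
Let $n\geq2$. A blocking set in a complete variety of dimension $n$ has at least $n$ points. There is a normal complete variety $Y$ of dimension $n$ with a blocking set $\{y_1,\ldots,y_n\}$ whose complement is smooth and quasi-projective.
\end{thm}

\begin{proof}
By Lemma \ref{avoid}, any $n-1$ points are avoided by a curve. This is the first assertion.

{\bf Step 1.} We define the ambient variety. Let $Q\to\PP^n$ be the bundle of rank one quotients of
\[
\cO(1)\oplus\cO(2)\oplus\dots\oplus\cO(n)\oplus\cO(n+1)^{\oplus(n+1)}.
\]
It has dimension $3n$. Let $h$ be the hyperplane class of the base, with coordinates $x_0,\ldots,x_n$, and let $\xi$ be the class of $\cO_Q(1)$. We write line bundles additively. The summands give fiber coordinates
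\begin{align*}
z_j&\in H^0(Q,\xi-jh), & &1\leq j\leq n,\\
w_l&\in H^0(Q,\xi-(n+1)h), & &0\leq l\leq n.
\end{align*}
Define
\[
R=\{w_0=\dots=w_n=0\},\qquad \Lambda_i=R\cap\{z_j=0\text{ for all }j\neq i\}.
\]
Then $R$ is smooth of dimension $2n-1$, and $\Lambda_1,\ldots,\Lambda_n$ are disjoint sections of $Q\to\PP^n$. The coordinate $z_i$ has no zero on $\Lambda_i$, so
\begin{equation}\label{slope}
\xi|_{\Lambda_i}=ih.
\end{equation}

Let $\pi:W\to Q$ be the blow-up along $\bigcup\Lambda_i$, with exceptional divisors $\iota_i:E_i\hookrightarrow W$. Each $E_i$ is a $\PP^{2n-1}$-bundle over $\Lambda_i\cong\PP^n$, with relative hyperplane class $\zeta_i=-E_i|_{E_i}$. Let $\widetilde R$ be the strict transform of $R$.

{\bf Step 2.} We check that (\ref{restriction}) is injective. By the blow-up formula, every class in $H^{2n-2}(W)$ can be written as
\[
\gamma=\pi^*F(h,\xi)+\sum_{i=1}^n\iota_{i*}G_i(h,\zeta_i),
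\]
where $F$ and $G_i$ are binary forms over $\QQ$ of degrees $n-1$ and $n-2$. The $E_i$ are disjoint, so (\ref{slope}) and the self-intersection formula give
\[
\gamma|_{E_i}=F(1,i)\,h^{n-1}-\zeta_i\,G_i(h,\zeta_i).
\]
The monomials $h^j\zeta_i^{n-1-j}$, with $0\leq j\leq n-1$, are linearly independent in $H^{2n-2}(E_i)$. So if $\gamma|_{E_i}=0$, then $G_i=0$ and $F(1,i)=0$. If this holds for all $i$, the polynomial $F(1,s)$ has $n$ roots and degree at most $n-1$. Hence $F=0$ and $\gamma=0$.

Let $X\subset W$ be a very general complete intersection of dimension $n$ as in Theorem \ref{obstruction}. The divisors $D_i=X\cap E_i$ are smooth, connected and disjoint, and every curve of $X$ meets one of them. Moreover, $X$ is cut out by $2n$ general very ample divisors and $\dim\widetilde R=2n-1$, so
\begin{equation}\label{miss}
X\cap\widetilde R=\emptyset.
\end{equation}

{\bf Step 3.} We show that each $D_i$ is negative. Near $\Lambda_i$, the sections $z_j$ with $j\neq i$ and the sections $w_l$ are coordinates normal to $\Lambda_i$. Hence the $\pi^*w_l$ vanish along all the $E_i$. After dividing by the equations of the $E_i$, they become sections of
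\[
M=\pi^*\bigl(\xi-(n+1)h\bigr)-\sum_{i=1}^nE_i
\]
whose common zero set is $\widetilde R$. By (\ref{miss}), $M|_X$ is globally generated. By (\ref{slope}), on $D_i$ we have
\[
\zeta_i=M+(n+1-i)h,\qquad n+1-i\geq1.
\]
So $\zeta_i|_{D_i}$ is globally generated, and it has positive degree on every curve that is not contracted in $\Lambda_i$. It also has positive degree on the curves in the fibers of $E_i\to\Lambda_i$, being the relative hyperplane class. The morphism it defines is therefore finite, and $\zeta_i|_{D_i}$ is ample.

Theorem \ref{contraction} now gives a normal proper algebraic space $Y$ with blocking set $\{y_1,\ldots,y_n\}$, whose complement is $X\setminus\bigcup D_i$.

{\bf Step 4.} We show that $Y$ is a scheme. Let $X_i\subset X$ be the open set where $\pi^*z_i\neq0$. It contains $D_i$ and misses $D_j$ for $j\neq i$. Both $w_lx_k^{\,n+1-i}$ and $z_i$ are sections of $\xi-ih$, so
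\[
\frac{w_l\,x_k^{\,n+1-i}}{z_i},\qquad 0\leq k,l\leq n,
\]
are regular functions on $X_i$. The $x_k$ have no common zero. Hence the common zero set of these functions is
\[
X_i\cap\pi^{-1}(R)=X_i\cap(\widetilde R\cup E_1\cup\dots\cup E_n)=D_i,
\]
where we used (\ref{miss}) again. Lemma \ref{scheme} completes the proof.
\end{proof}

\subsection{Subvarieties of higher dimension}

\begin{cor}\label{consequences}
\begin{enumerate}
\item The spaces of Theorems \ref{onepoint} and \ref{npoints} admit no finite morphism from a projective surface.
\item In the space of Theorem \ref{onepoint}, no closed subspace of dimension at least two is a scheme.
\item In the variety of Theorem \ref{npoints}, the largest dimension of a closed subvariety avoiding $k$ given points among $y_1,\ldots,y_n$ is $n-k$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The preimage of the blocking set under a finite morphism is finite. A general hyperplane section of the surface misses it, and the image of this section contains a curve avoiding the blocking set.

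(2) Such a subscheme would contain a complete variety $Z$ of dimension two. By Lemma \ref{avoid}, applied within $Z$, some curve of $Z$ would avoid $y$.

(3) Lemma \ref{avoid} gives a subvariety of dimension $n-k$ avoiding the $k$ points. If one of larger dimension existed, the lemma applied to it and to the other $n-k$ points would give a subvariety of positive dimension avoiding all $n$ points.
\end{proof}

\begin{rmk}
Perling and Schr\"oer \cite{PS17} construct non-trivial vector bundles on a proper scheme, assuming that some modification of it contains a projective Cartier divisor meeting the exceptional locus in finitely many points. Such a divisor is finite over the original scheme. By part (1), for $n\geq3$ no modification of the variety of Theorem \ref{npoints} satisfies this assumption.
\end{rmk}

\section{Examples}\label{sec:examples}

We end with three comparisons, none of which is used in the proofs.

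\subsection{The classical construction}
Blow up ten very general points $p_1,\ldots,p_{10}$ on a smooth plane cubic. The strict transform $D$ has $D^2=-1$. A curve disjoint from $D$ would give a non-trivial linear equivalence on the cubic between a multiple of the hyperplane class and a combination of the $p_i$, and there is none. So contracting $D$ produces a blocking point.

The direct analogue in dimension three blows up a smooth curve $\Gamma$ on a smooth surface $j:S\hookrightarrow\PP^3$ of degree $d$. One would like no multiple of the class $j^*\ell$ cut by a line to be supported on $\Gamma$ in $\CH_0(S)$. But $j_*[\Gamma]=(\deg\Gamma)\,\ell$, so the self-intersection formula gives
\[
(\deg\Gamma)\,j^*\ell=j^*j_*[\Gamma]=d\,c_1(\cO(1))\cap[\Gamma],
\]
which is supported on $\Gamma$. The classical obstruction thus vanishes for every choice of $S$ and $\Gamma$.

\subsection{Numerical classes}\label{sec:numerical}
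Let $X$ and $D_i$ be as in either construction, and let $H$ be ample on $X$. Put
\[
c_i=-\frac{H^{n-1}\cdot D_i}{H^{n-2}\cdot D_i^2}>0,\qquad
\alpha=H^{n-2}\cdot\Bigl(H+\sum_ic_iD_i\Bigr).
\]
Then $\alpha\cdot D_i=0$ for all $i$, while $\alpha\cdot G\geq H^{n-1}\cdot G>0$ for every other prime divisor $G$. By the duality theorem of \cite{BDPP13}, the rational class $\alpha$ lies in the closed cone of movable curves. So intersection numbers with divisors allow a moving curve disjoint from the $D_i$, although no curve at all is disjoint from them.

\subsection{Other ground fields}
Over $\overline{\mathbb F}_p$, every negative definite configuration of curves on a smooth projective surface has a projective contraction \cite[Theorem~2.9]{Art62}. Hence the normalization of any surface in a proper algebraic space is projective, and there are no blocking sets in dimension at least two.

Over $\overline\QQ$ our argument does not apply, since it needs a very general choice of equations. We do not know whether blocking sets exist over $\overline\QQ$ in dimension at least three.

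\begin{thebibliography}{BDPP13}

\bibitem[Art62]{Art62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).

\bibitem[Art70]{Art70} M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91 (1970).

\bibitem[Ben13]{Ben13} O.~Benoist, \emph{Quasi-projectivity of normal varieties}, Int. Math. Res. Not. (2013).

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[Eik92]{Eik92} M.~Eikelberg, \emph{The Picard group of a compact toric variety}, Results Math. 22 (1992).

\bibitem[Gra62]{Gra62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem[HM98]{HM98} J.~Harris and I.~Morrison, \emph{Moduli of Curves}, Springer, 1998.

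\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Kle66]{Kle66} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966).

\bibitem[Knu71]{Knu71} D.~Knutson, \emph{Algebraic Spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Mum69]{Mum69} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Nag58]{Nag58} M.~Nagata, \emph{Existence theorems for nonprojective complete algebraic varieties}, Illinois J. Math. 2 (1958).

\bibitem[Nor93]{Nor93} M.~V.~Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).

\bibitem[PS17]{PS17} M.~Perling and S.~Schr\"oer, \emph{Vector bundles on proper toric $3$-folds and certain other schemes}, Trans. Amer. Math. Soc. 369 (2017).

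\bibitem[Sch99]{Sch99} S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. 100 (1999).

\bibitem[Voi03]{Voi03} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
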